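\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\p{\mathbb{P}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\def\Sym{\operatorname{Sym}}
\def\II{\mathrm{II}}

\title[Trisecant lines to fourfolds]{Trisecant lines to smooth fourfolds in $\mathbb{P}^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

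\begin{document}

\begin{abstract}
The trisecant lines of a smooth fourfold $X\subseteq\p^7$ are expected to fill up the ambient space, but they cannot do so if $X$ lies on a quadric. Gruson and Peskine asked whether this is the only obstruction, and Han and Kwak recently found a normal singular fourfold for which it is not. We prove that for smooth fourfolds it is the only obstruction, apart from at most finitely many families. More generally, there is a constant $d_0$ such that the trisecant lines of a smooth variety of codimension three, dimension at least four and degree greater than $d_0$ fill up the space if and only if the variety lies on no quadric. The quadric is produced by applying Hirzebruch's inequality to a configuration of points attached to a general projection.
\end{abstract}
\maketitle

\section{Introduction}

Consider a smooth complex projective variety $X\subseteq\p^r$ of codimension $c\ge2$, and write $S_d(X)$ for the union of the lines that meet $X$ in length at least $d$. When $d(c-1)\le r-1$, a count of parameters predicts that $S_d(X)=\p^r$. The prediction fails if $X$ lies on a hypersurface of degree $d-1$, because every $d$-secant line then lies on that hypersurface.

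\begin{problem}[{cf.\ \cite[Problem 1.1]{HK}}]\label{problem}
Suppose that $d(c-1)\le r-1$ and $(I_X)_{d-1}=0$. When can it happen that $S_d(X)\neq\p^r$?
\end{problem}

For $d=2$ this is the theory of secant defective varieties \cite{Zak}. For $d\ge3$ the work has concentrated on codimension two. In 1983, Ran \cite{Ran} treated varieties of dimension at least four. In 1988, Aure \cite{Aure} showed that the elliptic quintic scroll is the only exception among surfaces in $\p^4$. Kwak \cite{Kwak} then settled the case of trisecant lines to threefolds in $\p^5$, and Mezzetti \cite{Mez} studied their $4$-secant lines.

In higher codimension, the first case is that of trisecant lines to fourfolds in $\p^7$. Here one expects finitely many trisecant lines through a general point.

\begin{question}[{Gruson--Peskine \cite[pp.~574--575]{GP}, see \cite[Open question 1.2(2)]{HK}}]\label{question}
Is there a smooth fourfold $X\subseteq\p^7$ with $(I_X)_2=0$ and $S_3(X)\neq\p^7$?
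\end{question}

In 2026, Han and Kwak \cite{HK} found determinantal equations for multisecant loci and used them to produce a normal singular fourfold of degree $11$ with both properties. Our main result gives a negative answer to Question \ref{question} in all sufficiently large degrees. It needs no hypothesis on the equations, the syzygies or the Picard group of $X$.

\begin{thmintro}\label{thmA}
There is a constant $d_0$ such that every smooth fourfold $X\subseteq\p^7$ of degree greater than $d_0$ satisfies
\[
S_3(X)=\p^7\quad\Longleftrightarrow\quad (I_X)_2=0 .
\]
In particular, the fourfolds in Question \ref{question} form at most finitely many families.
\end{thmintro}

We do not prove that this finite list is empty. The constant given by the proof is very large, and Question \ref{question} remains open below it. By taking linear sections, we obtain the same statement in all higher dimensions.

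\begin{corintro}\label{corB}
Let $X\subseteq\p^{n+3}$ be a smooth variety of dimension $n\ge4$ and degree greater than $d_0$. Then $S_3(X)=\p^{n+3}$ if and only if $(I_X)_2=0$.
\end{corintro}

The proof of Theorem \ref{thmA} has two parts. Let $K$ be the canonical class and $H$ the hyperplane class of $X$. The fourfolds with Iitaka dimension $\kappa(K+2H)\le0$ are described by adjunction theory and have bounded degree. For all the others, and in every degree, we show that the trisecant locus is at least a hypersurface.

\begin{thmintro}\label{thmC}
Let $X\subseteq\p^7$ be a smooth fourfold with $(I_X)_2=0$ and $\kappa(K+2H)\ge1$. Then $\dim S_3(X)\ge6$.
\end{thmintro}

If $\dim S_3(X)\le 5$, we project $X$ from a line that misses $S_3(X)$. Each curve of quadruple points then determines a point of $\p^2$, and the line through any two of these points contains at least five of them. By Hirzebruch's inequality \cite{Hir}, the points are collinear. We turn this line into a quadric containing $X$, using the regularity argument of Lazarsfeld \cite{Laz} and exterior powers of a complex, in the manner of Mohan Kumar, Peterson and Rao \cite{KPR}.

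The second part deals with the remaining possibility.

\begin{thmintro}\label{thmD}
The smooth fourfolds $X\subseteq\p^7$ with $(I_X)_2=0$ and $\dim S_3(X)=6$ have bounded degree.
\end{thmintro}

Here we study the trisecant hypersurface along a general trisecant line, as is done with focal points in \cite{Mez}, and find many curves of bounded degree on $X$. The degree of $X$ is then controlled by the positivity of the normal bundle, as in \cite{Sch,IT}, and by multiplicity estimates along chains of curves, as in \cite{EKL,HwK}.

Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:dim} proves Theorem \ref{thmC}. In Section \ref{sec:curves} we study fourfolds covered by curves of bounded degree. Section \ref{sec:hyp} proves Theorem \ref{thmD}, and Section \ref{sec:final} deduces Theorem \ref{thmA} and Corollary \ref{corB}.

\section{Preliminaries}\label{sec:prelim}

Varieties are integral and defined over $\C$. We use the following notation.
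\begin{itemize}
\item $X\subseteq\p^7$ is a smooth fourfold, except in Corollary \ref{corB}.
\item $N$ is its normal bundle, and $A:=c_1(N)=K+8H$. Since $N(-1)$ is globally generated, $A-3H$ is nef.
\item $T_yY$ is the embedded tangent space of $Y$ at $y$.
\item $\langle Y\rangle$ is the linear span of $Y$, and $\sigma_2Y$ is its secant variety.
\end{itemize}

\subsection{Fourfolds in $\p^7$}

\begin{theorem}[Barth \cite{Barth}, Zak \cite{Zak}]\label{thm:zak}
Let $X\subseteq\p^7$ be a nondegenerate smooth fourfold. Then $H^1(\cO_X)=0$, $\sigma_2X=\p^7$, and the Gauss map of $X$ is finite. Moreover, $X$ is linearly normal unless it is a projection of the Segre variety $\p^2\times\p^2\subseteq\p^8$. Every nondegenerate smooth variety of codimension three and dimension at least five is linearly normal.
\end{theorem}

The degree of $X$ can be read off from any threefold on it.

\begin{lemma}\label{lem:degree}
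Let $V\subseteq X$ be a subvariety of dimension $k\ge3$. Then $\deg X\le A^k\cdot V$. If $k=3$, then also
\[
\deg X\le\left(\frac{AH^2\cdot V}{H^3\cdot V}\right)^3 .
\]
\end{lemma}
\begin{proof}
The self-intersection formula gives $c_3(N)=(\deg X)H^3$. The class $c_1^3-c_3$ is a sum of Schur polynomials, so it is nonnegative for the globally generated bundle $N$. Hence
\[
(\deg X)\,H^k\cdot V\le A^3H^{k-3}\cdot V\le A^k\cdot V.
\]
The second bound follows from the Khovanskii--Teissier inequalities.
\end{proof}

\begin{lemma}\label{lem:adjunction}
The smooth fourfolds in $\p^7$ with $\kappa(K+2H)\le0$ have bounded degree.
\end{lemma}
\begin{proof}
We use adjunction theory \cite[\S\S7.2--7.3]{BS}. If $K+3H$ is not nef and big, then $X$ is a Fano manifold, a scroll or a quadric fibration over a curve, or a scroll over a surface. In the first case $-K$ is a multiple of $H$, and in the second case the same holds on a general fiber, so Lemma \ref{lem:degree} bounds the degree. Scrolls of dimension $n$ over a surface in $\p^{2n-1}$ have bounded degree by Ionescu and Toma \cite{IT}.

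Otherwise $(X,H)$ has a reduction $(X',H')$, with $\deg X\le H'^4$ and
\[
\kappa(K_{X'}+2H')=\kappa(K+2H).
\]
Either $(X',H')=(\p^4,\cO(2))$, or $K_{X'}+2H'$ is semiample and hence numerically trivial. In both cases $H'^4$ is bounded, because smooth Fano fourfolds are bounded.
\end{proof}

We may therefore work under the condition
\begin{equation}\label{star}\tag{$*$}
(I_X)_2=0\quad\text{and}\quad\kappa(K+2H)\ge1 .
\end{equation}
It excludes $\p^2\times\p^2$, so it implies that $X$ is nondegenerate and linearly normal.

\begin{lemma}\label{lem:rigid}
Assume \eqref{star}. Then an irreducible family of threefolds $G\subseteq X$ with $\dim\langle G\rangle\le5$ has only one member.
\end{lemma}
\begin{proof}
As $H^1(\cO_X)=0$, the members are linearly equivalent. If there are two of them, choose independent sections $s_1,s_2$ of $\cO_X(G)$ and $t_1,t_2$ of $\cO_X(H-G)$. By linear normality, the products $s_it_j$ are linear forms $l_{ij}$. Then $l_{11}l_{22}-l_{12}l_{21}$ is a nonzero quadric containing $X$.
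\end{proof}

\subsection{Families of lines}

\begin{theorem}[B.~Segre \cite{Segre}, see \cite{Rog}]\label{thm:segre}
A projective variety of dimension $n$ covered by an irreducible family of lines of dimension at least $2n-3$ is a linear space, a quadric, or the union of a one-parameter family of $(n-1)$-planes.
\end{theorem}

\begin{theorem}[Landsberg \cite{Lan}]\label{thm:landsberg}
A line that osculates a variety of dimension $n$ to order $n+1$ at a general point is contained in the variety.
\end{theorem}

Thus the lines on a hypersurface $S\subseteq\p^7$ through a general point of $S$ are cut out set-theoretically by forms of degrees $1,\dots,7$. By B\'ezout's theorem, every component of this set has degree at most $7!$.

We also need two standard facts about focal points.

\begin{lemma}\label{lem:focal}\leavevmode
\begin{enumerate}
\item If an irreducible family of lines sweeps out a hypersurface of $\p^7$, then its general member meets $X$ in at most five points.
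\item Let $Y_1,Y_2\subseteq X$ be subvarieties, possibly equal, with join $J$. If the line through general points $y_1\in Y_1$ and $y_2\in Y_2$ contains a third point of $X$, then $\dim(X\cap J)\ge\dim J-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Near a general line $\ell$ of the family $\Sigma$, each point of $\ell\cap X$ extends to a section of the universal line that maps into $X$. So the evaluation map has rank at most $5$ at that point. Equivalently, the map
\[
T_\ell\Sigma\otimes\cO_\ell\longrightarrow N_{\ell/\p^7}=\cO_\ell(1)^6,
\]
whose generic rank is $5$, drops rank there. A nonzero $5$-minor has at most five zeros.

(2) By Terracini's lemma, the map $(y_1,y_2,t)\mapsto y_1+ty_2$ has rank $\dim J$ for general $(y_1,y_2)$ and every $t\ne0$. The third points contain a hypersurface of the source, on which the rank is at least $\dim J-1$.
\end{proof}

\section{The dimension of the trisecant locus}\label{sec:dim}

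Throughout this section we assume \eqref{star} and $\dim S_3(X)\le5$, and we seek a contradiction.

Let $\Gamma\subseteq\p^7$ be a general line, with coordinates $y_1,y_2$, and let $\pi:X\to\p^5$ be the projection from $\Gamma$. Each fiber of $\pi$ lies in an affine plane with coordinates $y_1,y_2$ and line at infinity $\Gamma$. Every line in that plane meets $\Gamma$, while $\Gamma\cap S_3(X)=\varnothing$. Hence
\begin{equation}\label{noaligned}
\text{no fiber of $\pi$ contains an aligned subscheme of length three.}
\end{equation}

\subsection{The multiple point schemes}

By Mather's theorem \cite{Mather}, the map $\pi$ is locally stable. Its fibers are curvilinear of length at most five. Let $X_k$ be the scheme of ordered subschemes $x_1+\dots+x_k$ of the fibers. We use the following facts \cite{Kle,MM}.
\begin{itemize}
\item $X_k$ is smooth and projective of pure dimension $5-k$, or empty, and the symmetric group $\mathfrak S_k$ acts on it.
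\item At a general point of any component of $X_k$, the fiber of $\pi$ consists of exactly $k$ reduced points, and the $k$ branches of $\pi(X)$ are transversal.
\item The map $X_{k+1}\to X_k$ forgetting $x_{k+1}$ is finite and birational onto its image.
\item Two distinct points of $X_k$ with the same image in $X_{k-1}$ determine a point of $X_{k+1}$.
\end{itemize}

Let $\Delta_{ij}\subseteq X_k$ be the divisor where $x_i=x_j$. The variety of ordered curvilinear subschemes of $X$ has canonical class $\sum x_i^*K+3\sum_{i<j}\Delta_{ij}$. In it, $X_k$ is cut out by the successive divided differences of $\pi$. The one involving $x_1,\dots,x_j$ is a section of $\pi^*T_{\p^5}(-\sum_{i<j}\Delta_{ij})$. By adjunction,
\begin{equation}\label{canonical}
K_{X_{k+1}}-K_{X_k}=x_{k+1}^*K+6H-2\sum_{i\le k}\Delta_{i,k+1}.
\end{equation}

The class $L_{ij}:=H-\Delta_{ij}$ is the pullback of $\cO_\Gamma(1)$ under the map given by intersecting $\Gamma$ with the line through $x_i$ and $x_j$. So $L_{ij}$ is nef and $L_{ij}^2=0$. By \eqref{noaligned}, the determinant of the values of $1,y_1,y_2$ at three of the points vanishes only along the diagonals, and to first order. Therefore
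\begin{equation}\label{triple}
\Delta_{ij}+\Delta_{il}+\Delta_{jl}\sim2H,\qquad\text{that is,}\qquad L_{ij}+L_{il}+L_{jl}\sim H .
\end{equation}

Put $P:=K+2H$.

\begin{lemma}\label{lem:positive}\leavevmode
\begin{enumerate}
\item For a component $C$ of $X_4$, the graph on $\{1,2,3,4\}$ whose edges are the pairs with $\Delta_{ij}\cap C\ne\varnothing$ is connected.
\item On every component of $X_3$ or $X_4$, each class $x_j^*P$ is $\mathbb Q$-effective.
\item For a component $C$ of $X_4$, we have $x_j^*P\cdot C>0$ for some $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $0\le\Delta_{ij}\cdot C\le H\cdot C$. So by \eqref{triple}, any three vertices span at least two edges. This gives (1).

Fix a pencil in $|mP|$ for some $m>0$, and let $g:X\dashrightarrow\p^1$ be the map it defines. For $k=3,4$, consider all configurations $(\Gamma,x_1,\dots,x_k)$ of $k$ points in a plane $\Pi\supseteq\Gamma$, no three aligned, with transversal branches. Transversality means that the spans $\langle\Pi,T_{x_i}X\rangle$ are independent hyperplanes, so it depends only on $\Pi$. In particular, the branches at the other points remain transversal when we project from the line $\overline{x_ix_j}$. Hence the configuration survives any small motion of $x_i$ and $x_j$ on $X$.

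Since $\Gamma$ is general, every component of $X_k$ therefore has a point at which the values $g(x_j)$ are defined and distinct. This gives (2). If $x_j^*P\cdot C=0$ for all $j$, then each $x_j(C)$ misses the base locus of the pencil, and $g$ is constant on it. By (1), the four constants are equal, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:transitive}
The group $\mathfrak S_3$ permutes the components of $X_3$ transitively.
\end{lemma}
\begin{proof}
The threefold $X_2$ is irreducible by Bertini's theorem, because $\sigma_2X=\p^7$ and $\Gamma$ is general. Let $T$ be a component of $X_3$, with image $\overline T\subseteq X_2$. Since $T$ is the normalization of $\overline T$, adjunction and \eqref{canonical} give
\[
\overline T^2\cdot H\ge(x_3^*P+2L_{13}+2L_{23})\cdot H\cdot T .
\]
The right side is positive. Otherwise $L_{13}$ and $L_{23}$ would be numerically trivial on $T$, and \eqref{triple} would give $H^2\cdot T=L_{12}^2\cdot T=0$.

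By the Hodge index theorem, the images of any two components $T\ne T'$ meet. So there is a component $C$ of $X_4$ on which $(x_1,x_2,x_3)\in T$ and $(x_1,x_2,x_4)\in T'$. If $\Delta_{ij}$ meets $C$, then omitting $x_i$ and omitting $x_j$ lead to the same $\mathfrak S_3$-orbit of components of $X_3$. We conclude by Lemma \ref{lem:positive}(1).
\end{proof}

\subsection{Pencils of conics}

Let $U=\Sym^2\langle y_1,y_2\rangle$ be the space of quadratic forms on $\Gamma$. By \eqref{noaligned}, a subscheme $Z$ of length four of a fiber is the complete intersection of two conics. These have no common zero on $\Gamma$, so they restrict to a base point free pencil $\phi(Z)\subseteq U$.

The pencils in $U$ form a plane $\p^2$, in which those with a base point form a conic. The complement of this conic is affine. Hence the morphism $\phi:X_4\to\p^2$ is constant on each component, and
\[
\Phi:=\phi(X_4)\subseteq\p^2
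\]
is a finite set. We apply the following consequence of Hirzebruch's inequality.

\begin{theorem}[Hirzebruch \cite{Hir}]\label{thm:hirzebruch}
If a finite subset of the complex projective plane is not contained in a line, then some line contains exactly two or three of its points.
\end{theorem}

\begin{proposition}\label{prop:collinear}
There is a nonzero form $q\in U$ that belongs to every pencil in $\Phi$.
\end{proposition}
\begin{proof}
The statement says that $\Phi$ is contained in a line. By Theorem \ref{thm:hirzebruch}, it suffices to show that the line through two distinct points $\phi(C)$ and $\phi(C')$ contains five points of $\Phi$.

Reordering the points does not change $\phi$. By Lemmas \ref{lem:positive} and \ref{lem:transitive}, we may assume that $x_4^*P$ has positive degree on both $C$ and $C'$, and that they map to the same component $T$ of $X_3$. The relations \eqref{triple} give $\Delta_{14}+\Delta_{24}+\Delta_{34}\equiv2H$. So by \eqref{canonical}, the image $\overline C\subseteq T$ satisfies
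\[
\overline C^2\ge x_4^*P\cdot C>0,
\]
and similarly for $C'$. By the Hodge index theorem the two images meet. This gives a point of $X_5$, that is, a fiber of five distinct points containing a quadruple from $C$ and a quadruple from $C'$.

The five points lie on a unique conic $Q$, which is smooth by \eqref{noaligned}. The pencils of the five quadruples all contain $Q|_\Gamma$, so they are collinear in $\p^2$.

It remains to see that these pencils are distinct. Suppose that two of them coincide. Then there are conics $Q_1,Q_2$ through the respective quadruples with $Q_1|_\Gamma=Q_2|_\Gamma$, neither of them a multiple of $Q$. The difference $Q_1-Q_2$ is an affine linear function vanishing at three noncollinear points. So $Q_1=Q_2$ passes through all five points, which contradicts the uniqueness of $Q$.
\end{proof}

\subsection{Construction of a quadric}

We now show that $q$ is the restriction to $\Gamma$ of a quadric containing $X$.

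\begin{thmC}
Let $X\subseteq\p^7$ be a smooth fourfold with $(I_X)_2=0$ and $\kappa(K+2H)\ge1$. Then $\dim S_3(X)\ge6$.
\end{thmC}
\begin{proof}
Suppose not, and keep the notation above. On $\p^5$, consider the complex
\[
\cE=\Big[\cO\oplus\cO(-1)^2\xrightarrow{\ (1,\,y_1,\,y_2)\ }\pi_*\cO_X\Big]
\]
in degrees $0$ and $1$. Its kernel $E$ has rank three. Denote its cokernel by $\cQ$. The form $q$ of Proposition \ref{prop:collinear} defines a class $\xi\in\HH^1(\cE(2))$, and $\xi\ne0$ because $(I_X)_2=0$.

\emph{Step 1. The cube of $\xi$ is nonzero.} We have
\[
\HH^i(\cE(j))=0\qquad\text{for }i\le4\text{ and }i+j\le2 .
\]
For $i=0$ this follows from $(I_X)_2=0$, and for $i=1$ from linear normality. For $2\le i\le4$ the group is $H^{i-1}(\cO_X(j))$, which vanishes by Kodaira's theorem and $H^1(\cO_X)=0$.

Since $\pi_*\cO_X$ is Cohen--Macaulay of codimension one, the derived dual $\cE^\vee$ is a sheaf. By Serre duality, the vanishing above says that $\cE^\vee(-3)$ is $0$-regular, so it has a linear resolution. Dualizing, we find that $\cE(3)$ is quasi-isomorphic to a complex
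\[
B^\bullet=\big[B_0\otimes\cO\to B_1\otimes\cO(1)\to B_2\otimes\cO(2)\to\cdots\big].
\]
The class $\xi\in\HH^1(B^\bullet(-1))$ is represented by a nonzero vector $b\in B_1$.

The term of degree $i$ of the graded exterior power $\bigwedge^3B^\bullet$ is a sum of copies of $\cO(i)$. The class
\[
\xi^3\in\HH^3\big((\textstyle\bigwedge^3B^\bullet)(-3)\big)
\]
is represented by $b^3\in\Sym^3B_1$. After twisting by $-3$, the terms of degree less than three have no cohomology. Hence $\xi^3\ne0$.

\emph{Step 2. The cube of $\xi$ is zero.} By \eqref{noaligned}, the sheaf $\cQ$ is supported on the image of $X_4$. Let $W\subseteq\p^5$ be the complement of a finite set, chosen so that $\pi(X)$ has exactly four transversal branches $f_i=0$ at every point of $W\cap\operatorname{Supp}\cQ$. Near such a point we have $\pi_*\cO_X=\bigoplus\cO/(f_i)$, and all $3$-minors of the matrix of values of $1,y_1,y_2$ are units. Thus
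\[
\cQ\cong\cO/(f_1,\dots,f_4),
\]
so $\cQ|_W$ is a line bundle on a reduced curve.

By the choice of $q$, its image in $\cQ(2)|_W$ vanishes at every point, so it is zero. Therefore $\xi|_W$ comes from $H^1(W,E(2))$. The product map $E(3)^{\otimes3}\to\bigwedge^3B^\bullet$ factors through the sheaf $\mathcal H^0(\bigwedge^3B^\bullet)$. This sheaf is reflexive of rank one, hence a line bundle on $\p^5$. So $\xi^3|_W$ comes from $H^3(W,\cO(l))$ for some $l$.

Removing a finite set from $\p^5$ does not change the cohomology of line bundles in degrees at most three. It follows first that $\xi^3|_W=0$, and then that $\xi^3=0$. This contradicts Step 1.
\end{proof}

\section{Fourfolds covered by curves of bounded degree}\label{sec:curves}

In this section we show that if $\deg X$ is large, then the subvarieties of small degree are confined to a fibration with fibers of dimension at most two. By a fiber of a rational map we mean the closure of a fiber. The map is \emph{almost holomorphic} if its general fiber misses the indeterminacy locus. In that case the general fiber is smooth, has trivial normal bundle, and meets no other fiber.

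\begin{lemma}\label{lem:surface}
Let $Y\subseteq X$ be a surface swept out by an irreducible family of integral curves $C$ through a fixed point $o$. Then
\[
AH\cdot Y\le2\,(A\cdot C)(H\cdot C)\,H^2\cdot Y .
\]
\end{lemma}
\begin{proof}
Choose a smooth projective surface, generically finite over $Y$ and fibered over a curve, whose general fiber $F$ maps birationally to a curve $C$. We may assume that the ideal of $o$ pulls back to $\cO(-R)$ for a divisor $R$. We compute on this surface.

We have $R\cdot F\ge1$ and $A\cdot R=H\cdot R=0$. Since $H-R$ is nef, we also have $-R^2\le H^2$. So the class $F'=F+R/H^2$ satisfies $F'^2\ge1/H^2$. The classes $A,H,F'$ lie in the positive cone, and the Hodge index theorem gives
\[
(A\cdot H)\,F'^2\le2(A\cdot F')(H\cdot F')=2(A\cdot C)(H\cdot C).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:quotient}
For every $\delta$ there is a constant $d(\delta)$ with the following property. If $\deg X>d(\delta)$, then there is a dominant rational map $f:X\dashrightarrow M$ with irreducible general fiber $V$ such that:
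\begin{enumerate}
\item every subvariety of degree at most $\delta$ through a general point $x\in X$ lies in the fiber through $x$;
\item $\dim V\le2$;
\item if $\dim V=2$, then $f$ is almost holomorphic and $\deg V\le d(\delta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The integral curves of degree at most $\delta$ on $X$ form finitely many irreducible families of constant geometric genus. Call a curve \emph{small} if it belongs to one of these families that covers $X$. The normal sheaf of a general member of a covering family is generically generated by sections. So a small curve $C$ of genus $g$ has $K\cdot C\le2g-2$, and hence
\[
A\cdot C\le\Lambda:=\delta(\delta+5).
\]

\emph{Step 1. The fibration.} Let $\mathcal F$ be the smallest foliation on $X$ to which all small curves are tangent. Starting from the diagonal $Z_0$, construct subvarieties $Z_0\subsetneq Z_1\subsetneq\cdots$ of $X\times X$ as follows. Choose an irreducible family of curves $\{x\}\times C$, with $C$ small, passing through the general points of $Z_i$, and let $Z_{i+1}$ be the closure of their union.

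The process ends at a variety $Z$ that cannot be enlarged. For general $x$, the fiber $Z_x$ contains all small curves through its general points, so it is tangent to $\mathcal F$. By construction, a dense open subset of $Z_x$ lies in the leaf through $x$. So the leaves of $\mathcal F$ are algebraic, and they define a map $f$. Property (1) follows by taking curve sections.

\emph{Step 2. The volume of a fiber.} Let $k=\dim V\ge1$. We claim that
\begin{equation}\label{volume}
A^k\cdot V\le(k\Lambda)^k .
\end{equation}
Pass to a resolution of $V$. The construction of Step 1 gives a sequence $Z_0\subsetneq\dots\subsetneq Z_l=V\times V$ with $l\le k$. Let $\alpha>0$ satisfy $\alpha^k<A^k\cdot V$. For $m\gg0$ and a suitable affine open set $V^\circ\subseteq V$, there is a divisor in $|\mathrm{pr}_2^*(mA)|$ on $V^\circ\times V$ with multiplicity at least $m\alpha$ along the diagonal. Let $\mu_i$ be its multiplicity along $Z_i$, so that $\mu_l=0$.

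By the differentiation lemma \cite[Proposition 2.3]{EKL}, the same linear system has a member that does not contain $Z_{i+1}$ and has multiplicity at least $\mu_i-\mu_{i+1}$ along $Z_i$. Intersecting it with a general curve $\{x\}\times C$ used to build $Z_{i+1}$ gives $\mu_i-\mu_{i+1}\le m\Lambda$. Summing over $i$, we get $\alpha\le k\Lambda$, which proves \eqref{volume}.

If $k\ge3$, then Lemma \ref{lem:degree} bounds $\deg X$. This gives (2). If $k=2$, then \eqref{volume} bounds $H^2\cdot V$ and $AH\cdot V$.

\emph{Step 3. Base points.} Suppose that $k=2$ and $f$ is not almost holomorphic. By Zariski's main theorem, applied to the family of cycles formed by the fibers, a general fiber belongs to a one-parameter family of fibers $V_t$ through a common point $o$. Let $D$ be the threefold they sweep out.

Cut by a general hyperplane through $o$. The section of a general $V_t$ is irreducible, or else it is a union of lines through $o$. So Lemma \ref{lem:surface} applies to every component of the section of $D$, and gives
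\[
AH^2\cdot D\le2\,(AH\cdot V)(H^2\cdot V)\,H^3\cdot D .
\]
Again Lemma \ref{lem:degree} bounds $\deg X$. This gives (3).
\end{proof}

\section{Trisecant hypersurfaces}\label{sec:hyp}

In this section we assume \eqref{star} and $\dim S_3(X)=6$. We put $\delta=5\cdot7!$, assume $\deg X>d(\delta)$, and let $f:X\dashrightarrow M$ be the map of Proposition \ref{prop:quotient}.

The lines with three marked points form a smooth variety of dimension $15$. The condition that the divisor of the marked points lies in $X$ is locally given by nine equations. Choose a component $\Sigma$ of this locus whose lines sweep out a hypersurface $S$. Then
\[
\dim\Sigma\ge6 .
\]
Let $\ell$ be a general line of $\Sigma$. We call a point of $\ell\cap X$ \emph{dominant} if it sweeps out $X$ as $\ell$ varies.

\begin{lemma}\label{lem:dominant}
The line $\ell$ contains two distinct dominant points $x_1,x_2$. In particular, $X\subseteq S$. Moreover, one of the following holds:
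\begin{enumerate}
\item[(a)] $\ell$ is tangent to $X$ at $x_1$, and $T_qS$ is the same for all general $q\in\ell$;
\item[(b)] $\ell$ is nowhere tangent to $X$, and $x_1,x_2$ are among its three distinct marked points.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\ell$ is nowhere tangent to $X$. If two marked points are not dominant, then they sweep out threefolds, and $\Sigma$ contains all lines joining these threefolds. Lemma \ref{lem:focal}(2) then gives $\dim X\ge5$, which is absurd. So (b) holds.

Now suppose that $\ell$ is tangent to $X$ at $x_1$, with direction $v$. Let $\II$ be the second fundamental form at $x_1$. For general $q\in\ell$, the space $T_qS$ lies in the span of $T_{x_1}X$ and the image of $\II(v,\cdot)$. Hence $\II(v,\cdot)$ has rank at least two, and its kernel has dimension at most two.

If $\II(v,v)=0$, then for fixed $x_1$ the direction $v$ can move only along $\ker\II(v,\cdot)/\C v$. This gives $\dim\Sigma\le5$. So $\ell\cap X$ has length two at $x_1$ and contains another point $x_2$.

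For fixed $x_2$, differentiating the condition $x_2\in T_{x_1}X$ shows that $x_1$ moves along $\ker\II(v,\cdot)$. So $x_2$ is dominant. For fixed $x_1$, the point $x_2$ sweeps out a subvariety of $X\cap T_{x_1}X$ of dimension at least two. These subvarieties cover $X$, so they are surfaces by Lemma \ref{lem:rigid}. Hence $x_1$ is dominant as well.

Finally, $T_{x_1}X$ and $T_{x_2}X$ share a plane, so they span at most a hyperplane. By Terracini's lemma, this span contains $T_qS$. So (a) holds.
\end{proof}

Our aim is to prove the following statement, after reordering the marked points if necessary.
\begin{equation}\label{samefiber}
\text{The fibers of $f$ are surfaces, and $x_1,x_2$ lie in the same fiber.}
\end{equation}
We shall use the next observation twice.

\begin{lemma}\label{lem:plane}
Suppose that $\ell$ lies in a plane $\Pi\subseteq S$ that contains irreducible curves $Y_1,Y_2\subseteq X$ of degree at most $\delta$, with $x_j\in Y_j$. Then \eqref{samefiber} holds.
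\end{lemma}
\begin{proof}
Each $Y_j$ lies in a general fiber of $f$, and $Y_1$ meets $Y_2$. If the fibers are surfaces, we are done because $f$ is almost holomorphic.

Otherwise $Y_1$ and $Y_2$ are themselves fibers. The fibers form a family of dimension three, while the planes $\Pi$ cover $S$ and so form a family of dimension at least four. Thus $Y_j$ does not determine $\Pi$, which means that it is a line. The two lines are distinct because $\ell\not\subseteq X$. They are free because they pass through general points. Hence their union deforms to smooth conics that cover $X$. These conics cannot lie in fibers that are lines, which contradicts Proposition \ref{prop:quotient}(1).
\end{proof}

\subsection{Lines along which the tangent hyperplane is constant}

\begin{proposition}\label{prop:constant}
If $T_qS$ is the same for all general $q\in\ell$, then \eqref{samefiber} holds.
\end{proposition}
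\begin{proof}
The line $\ell$ lies in a general fiber $\Pi$ of the Gauss map of $S$. This is a linear space of some dimension $e$, moving in a family of dimension $6-e$. We have $e\le5$ because $X\subseteq S$ is nondegenerate.

The line $\ell$ belongs to an irreducible subfamily of $\Sigma$, of dimension at least $e$, that fills up $\Pi$. For $j=1,2$, let $Y_j\subsetneq\Pi$ be the variety swept out by $x_j$ in this subfamily. The varieties $Y_j$ cover $X$, so Lemma \ref{lem:rigid} gives $\dim Y_j\le2$. Since
\[
e\le\dim Y_1+\dim Y_2\le2e-2,
\]
we get $2\le e\le4$. If $Y_j$ is a hypersurface in $\Pi$, then $\deg Y_j\le5$ by Lemma \ref{lem:focal}(1), applied to all lines in the Gauss fibers.

If $e=2$, then $Y_1$ and $Y_2$ are plane curves and Lemma \ref{lem:plane} applies.

If $e=3$, then some $Y_j$ is a surface of degree at most five, so it is a general fiber $V$ of $f$. The fibers form a family of dimension two and the spaces $\Pi$ a family of dimension three. So $V$ does not span $\Pi$, and it is a plane. Its normal bundle is trivial, whence $(K+2H)|_V=\cO_V(-1)$. This contradicts \eqref{star}.

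Let $e=4$. Then $Y_1$ and $Y_2$ are surfaces with join $\Pi$, and all lines joining them belong to $\Sigma$. In case (a) of Lemma \ref{lem:dominant}, we have $Y_2\subseteq T_{x_1}X$. So Terracini's lemma gives $T_{x_1}X=\Pi$ for general $x_1\in Y_1$, contradicting the finiteness of the Gauss map of $X$.

In case (b), Lemma \ref{lem:focal}(2) gives a threefold $G\subseteq X\cap\Pi$. By Lemma \ref{lem:rigid} it does not depend on $\Pi$, so $G$ is a $3$-plane. The projection from $G$ is the morphism on $X$ defined by $|H-G|$. Its image has dimension at most two, because $X\subseteq S$. So it is constant on $G\cong\p^3$, and
\[
G\cdot(H-G)\cdot H^2=0,\qquad G^2\cdot H^2=1,\qquad (H-G)^2\cdot H^2\ge0 .
\]
The Hodge index theorem gives $(H-G)\cdot H^3=0$. Then $\deg X=1$, a contradiction.
\end{proof}

\subsection{Lines along which the tangent hyperplane moves}

Suppose now that $T_qS$ varies with $q\in\ell$. Then we are in case (b), with marked points $x_1,x_2,x_3$. In a neighborhood of $\ell$, blow up the three germs $(X,x_j)$. The strict transform $\tilde\ell$ has normal bundle
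\[
N'=\{s\in N_{\ell/\p^7}\mid s(x_j)\text{ lies in the image of }T_{x_j}X\text{ for }j=1,2,3\},
\]
of rank six and degree zero. The deformations of $\tilde\ell$ are the marked trisecant lines near $\ell$.

The tangent vectors to $\Sigma$ generate a subsheaf of rank five. Let $N_S$ and $N'_S$ be its saturations in $N_{\ell/\p^7}$ and in $N'$. The bundle $N'_S$ is generically generated by sections, hence nef. We have
\[
\deg(N_{\ell/\p^7}/N_S)\ge2\qquad\text{and}\qquad\deg(N'/N'_S)\le-1 .
\]
The first inequality holds because $T_qS$ varies. The second holds because otherwise $N'$ is nef and the trisecant lines fill up $\p^7$. The inclusion of the second quotient in the first has colength at most one at each $x_j$, so both inequalities are equalities. It follows that $N_S$ contains the image of each $T_{x_j}X$, and that $H^1(N')=0$.

Thus $\Sigma$ is smooth of dimension six at $\ell$, and the evaluation map to the blow-up has constant rank six. Its image is a smooth hypersurface germ $\widehat S$ along $\tilde\ell$. The sections of $N'_S$ move each $x_j$ in every direction of $X$, so all three points are dominant.

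Consequently, near $x_j$ there are analytic coordinates $(u,t,v,w)\in\C^4\times\C^3$ in which $X=\{t=v=w=0\}$, the line $\ell$ is the $t$-axis, and $\widehat S$ is given by
\begin{equation}\label{graph}
w=t\,g(u,t,v/t)\qquad(|v|\ll|t|)
\end{equation}
for a holomorphic function $g$. We call $x_j$ \emph{regular} if the right side extends to a holomorphic function of $(u,t,v)$ near the origin, and \emph{singular} otherwise. Let $s$ be the number of singular marked points.

\begin{lemma}\label{lem:persistent}
The line $\ell$ lies in a component $\Sigma^+$ of the variety of lines on $S$ such that:
\begin{enumerate}
\item $\Sigma^+$ contains the lines of $\Sigma$, and $\dim\Sigma^+\ge9-s$;
\item every line of $\Sigma^+$ near $\ell$ meets $X$ near each singular marked point.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Blow up only at the singular marked points. By the definition of a regular point, $\ell$ still lies in a smooth hypersurface germ that maps into $S$. Its normal bundle in this germ is nef, of rank five and degree
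\[
(6-2s)-(2-s)=4-s.
\]
So $\ell$ moves in a smooth family of lines on $S$ of dimension $9-s$, which contains the germ of $\Sigma$. Let $\Sigma^+$ be a component containing this family.

(2) Near a general point of $\ell$, the hypersurface $S$ coincides with $\widehat S$. So a line $\ell'\subseteq S$ close to $\ell$ lies in $\widehat S$ outside small neighborhoods of the marked points. By analytic continuation, $\ell'$ satisfies \eqref{graph} as we approach $x_j$ along it, for as long as $|v/t|$ remains small.

Suppose that the general line in some local branch of $\Sigma^+$ at $\ell$ misses $X$ near $x_j$. We show that $x_j$ is regular. Let $\psi(\ell')\in\C^5$ be the value of $(u,v)$ at the point of $\ell'$ where $t=0$. If $\psi(\ell')=0$, then \eqref{graph} holds all the way to $t=0$, so $x_j\in\ell'$. The lines of the branch that meet $X$ near $x_j$ have positive codimension, and $x_j$ is a general point of $X$. Hence $\psi^{-1}(0)$ has codimension five. So there is an irreducible germ $\mathcal T\subseteq\Sigma^+$ of dimension five on which $\psi$ is finite.

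Near $x_j$, the lines of $\mathcal T$ sweep out a hypersurface germ that is finite over the $(u,t,v)$-space. Take a point of it with $|v|<\varepsilon|t|$, and a line $\ell'\in\mathcal T$ through that point. As $\ell'$ is close to the $t$-axis, along $\ell'$ we have
\[
|v(t')|\le|v(t)|+\varepsilon|t'-t|\le3\varepsilon|t'|\qquad\text{for }|t'|\ge|t| .
\]
So the point satisfies \eqref{graph}. The hypersurface germ therefore has a single sheet over a nonempty open set. Hence it is the graph of a holomorphic function, and this function extends \eqref{graph}.
\end{proof}

\begin{proposition}\label{prop:moving}
If $T_qS$ varies with $q\in\ell$, then \eqref{samefiber} holds.
\end{proposition}
\begin{proof}
If $s=0$, then $\dim\Sigma^+\ge9$. By Theorem \ref{thm:segre}, $S$ is a hyperplane, a quadric, or a one-parameter family of $5$-planes. Since $X\subseteq S$, this contradicts \eqref{star} or Lemma \ref{lem:rigid}. So $s\ge1$.

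Let $q\in\ell$ be general, and let $B$ be a component through $\ell$ of the set of lines of $\Sigma^+$ through $q$. As $q$ is a general point of $S$, we have $\dim B\ge4-s$. Moreover, $B$ is a component of the set of all lines on $S$ through $q$, so $\deg B\le7!$ by Theorem \ref{thm:landsberg}.

By Lemma \ref{lem:persistent}, each singular point $x_j$ sweeps out a subvariety $Y_j\subseteq X$ that is a divisor in the cone over $B$ and misses the vertex $q$. By Lemma \ref{lem:focal}(1),
\[
\deg Y_j\le5\deg B\le\delta .
\]
So $Y_j$ lies in the fiber of $f$ through $x_j$. It follows that $4-s\le\dim Y_j\le2$, and we may assume that $x_1$ and $x_2$ are singular.

The varieties $Y_1$ and $Y_2$ meet. Indeed, on the cone over an irreducible curve, any two curves that miss the vertex intersect. If the fibers of $f$ are surfaces, this proves \eqref{samefiber}.

Suppose that the fibers are curves. Then $Y_1$ and $Y_2$ are the fibers through $x_1$ and $x_2$, so they do not depend on $q\in\ell$. Take a general point $y\in Y_1$. For general $q\in\ell$, the line $\overline{qy}$ meets $Y_2$ in a point other than $y$. Hence $Y_2$ lies in the plane $\langle\ell,y\rangle\subseteq S$. This plane equals $\langle\ell,Y_2\rangle$, so it does not depend on $y$ and contains $Y_1$. Lemma \ref{lem:plane} now shows that this case does not occur.
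\end{proof}

\subsection{The degree bound}

\begin{thmD}
The smooth fourfolds $X\subseteq\p^7$ with $(I_X)_2=0$ and $\dim S_3(X)=6$ have bounded degree.
\end{thmD}
\begin{proof}
By Lemma \ref{lem:adjunction}, we may make the assumptions of this section. Then \eqref{samefiber} holds by Propositions \ref{prop:constant} and \ref{prop:moving}.

The pairs of points in a common general fiber form an irreducible variety of dimension six. Hence the lines of $\Sigma$ are all the secant lines of the fibers $V$, and the varieties $\sigma_2V$ sweep out $S$. In particular, $\sigma_2V$ has dimension four or five, and it varies with $V$.

In case (a) of Lemma \ref{lem:dominant}, we have $V\subseteq T_xX$ for general $x\in V$. Then $T_xX=\langle V\rangle$ is constant along $V$, which contradicts the finiteness of the Gauss map. So we are in case (b), and Lemma \ref{lem:focal}(2) gives
\[
\dim(X\cap\sigma_2V)\ge\dim\sigma_2V-1 .
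\]

If $\dim\sigma_2V=5$, then $X$ is a component of $\sigma_2V\cap\sigma_2V'$ for two general fibers $V$ and $V'$. Hence
\[
\deg X\le(\deg\sigma_2V)^2\le(\deg V)^4\le d(\delta)^4 .
\]

It remains to exclude the case $\dim\sigma_2V=4$. By Severi's theorem (see \cite{Zak}), the smooth surface $V$ then spans a $4$-plane or is a Veronese surface in a $5$-plane. By Lemma \ref{lem:rigid}, there is a fixed threefold $G\subseteq X$ that lies in $\langle V\rangle$ for general $V$. Since $\langle V\rangle$ varies, $G$ is a hypersurface in a $4$-plane. So $\operatorname{Pic}G=\mathbb ZH$ by the Grothendieck--Lefschetz theorem.

Now $G$ meets $V$ because $\dim\langle V\rangle\le5$. As $G$ is a divisor on $X$, the intersection $G\cap V$ is a curve. Let $D\subseteq X$ be the closure of the union of the fibers over a general curve in $M$. Then $D|_G$ is a nonzero effective Cartier divisor, so it is ample. But $f$ is almost holomorphic, so $D$ misses the curve $G\cap V$ for general $V$. This is a contradiction.
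\end{proof}

\section{Trisecant lines in codimension three}\label{sec:final}

\begin{thmA}
There is a constant $d_0$ such that a smooth fourfold $X\subseteq\p^7$ of degree greater than $d_0$ satisfies $S_3(X)=\p^7$ if and only if $(I_X)_2=0$. In particular, the fourfolds in Question \ref{question} form at most finitely many families.
\end{thmA}
\begin{proof}
A quadric containing $X$ contains $S_3(X)$. Conversely, suppose that $(I_X)_2=0$ and $S_3(X)\ne\p^7$. If $\kappa(K+2H)\le0$, then $\deg X$ is bounded by Lemma \ref{lem:adjunction}. Otherwise $\dim S_3(X)=6$ by Theorem \ref{thmC}, and $\deg X$ is bounded by Theorem \ref{thmD}. Finally, smooth subvarieties of $\p^7$ of bounded degree form finitely many families.
\end{proof}

\begin{corB}
Let $X\subseteq\p^{n+3}$ be a smooth variety of dimension $n\ge4$ and degree greater than $d_0$. Then $S_3(X)=\p^{n+3}$ if and only if $(I_X)_2=0$.
\end{corB}
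\begin{proof}
We may assume that $X$ is nondegenerate. Suppose that $S_3(X)\ne\p^{n+3}$, and let $X'\subseteq\p^7$ be a general linear section. Then
\[
S_3(X')\subseteq S_3(X)\cap\p^7\ne\p^7,
\]
so $X'$ lies on a quadric by Theorem \ref{thmA}. The intermediate linear sections of dimension at least five are linearly normal by Theorem \ref{thm:zak}. Hence the quadric lifts, one dimension at a time, to a quadric containing $X$. The converse is clear.
\end{proof}

\begin{thebibliography}{MKPR03}

\bibitem[Aur88]{Aure} A.~B. Aure, \emph{The smooth surfaces in $\p^4$ without apparent triple points}, Duke Math. J. \textbf{57} (1988), 423--430.

\bibitem[Bar70]{Barth} W.~Barth, \emph{Transplanting cohomology classes in complex-projective space}, Amer. J. Math. \textbf{92} (1970), 951--967.

\bibitem[BS95]{BS} M.~C. Beltrametti and A.~J. Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, Berlin, 1995.

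\bibitem[EKL95]{EKL} L.~Ein, O.~K\"uchle, and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[GP13]{GP} L.~Gruson and C.~Peskine, \emph{On the smooth locus of aligned Hilbert schemes, the $k$-secant lemma and the general projection theorem}, Duke Math. J. \textbf{162} (2013), 553--578.

\bibitem[HK26]{HK} J.~I. Han and S.~Kwak, \emph{Linear syzygies and linear subspaces whose lines are multisecant}, arXiv preprint, October 2026.

\bibitem[Hir83]{Hir} F.~Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, Arithmetic and geometry, Vol.~II, Progr. Math., vol.~36, Birkh\"auser, 1983, pp.~113--140.

\bibitem[HK03]{HwK} J.-M. Hwang and J.~Keum, \emph{Seshadri-exceptional foliations}, Math. Ann. \textbf{325} (2003), 287--297.

\bibitem[IT94]{IT} P.~Ionescu and M.~Toma, \emph{Boundedness for some special families of embedded manifolds}, Classification of algebraic varieties, Contemp. Math., vol.~162, Amer. Math. Soc., 1994, pp.~215--225.

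\bibitem[Kle81]{Kle} S.~L. Kleiman, \emph{Multiple-point formulas I: Iteration}, Acta Math. \textbf{147} (1981), 13--49.

\bibitem[Kwa01]{Kwak} S.~Kwak, \emph{Smooth threefolds in $\p^5$ without apparent triple or quadruple points and a quadruple-point formula}, Math. Ann. \textbf{320} (2001), 649--664.

\bibitem[Lan99]{Lan} J.~M. Landsberg, \emph{Is a linear space contained in a submanifold? On the number of derivatives needed to tell}, J. Reine Angew. Math. \textbf{508} (1999), 53--60.

\bibitem[Laz87]{Laz} R.~Lazarsfeld, \emph{A sharp Castelnuovo bound for smooth surfaces}, Duke Math. J. \textbf{55} (1987), 423--429.

\bibitem[MM89]{MM} W.~L. Marar and D.~Mond, \emph{Multiple point schemes for corank 1 maps}, J. London Math. Soc. (2) \textbf{39} (1989), 553--567.

\bibitem[Mat73]{Mather} J.~N. Mather, \emph{Generic projections}, Ann. of Math. (2) \textbf{98} (1973), 226--245.

\bibitem[Mez00]{Mez} E.~Mezzetti, \emph{On quadrisecant lines of threefolds in $\p^5$}, Le Matematiche \textbf{55} (2000), arXiv:math/0112075.

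\bibitem[MKPR03]{KPR} N.~Mohan Kumar, C.~Peterson, and A.~P. Rao, \emph{Monads on projective spaces}, Manuscripta Math. \textbf{112} (2003), 183--189.

\bibitem[Ran83]{Ran} Z.~Ran, \emph{On projective varieties of codimension 2}, Invent. Math. \textbf{73} (1983), 333--336.

\bibitem[Rog94]{Rog} E.~Rogora, \emph{Varieties with many lines}, Manuscripta Math. \textbf{82} (1994), 207--226.

\bibitem[Sch92]{Sch} M.~Schneider, \emph{Boundedness of low-codimensional submanifolds of projective space}, Internat. J. Math. \textbf{3} (1992), 397--399.

\bibitem[Seg48]{Segre} B.~Segre, \emph{Sulle $V_n$ contenenti pi\`u di $\infty^{n-k}$ $S_k$, I, II}, Atti Accad. Naz. Lincei Rend. (8) \textbf{5} (1948).

\bibitem[Zak93]{Zak} F.~L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr., vol.~127, Amer. Math. Soc., 1993.

\end{thebibliography}
\end{document}
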